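\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\cK{\mathcal K}
\def\bV{\mathbf V}
\def\Set{\mathrm{Set}}
\def\KH{\mathrm{KHaus}}
\def\St{\mathrm{Stone}}
\def\ev#1{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Weak liftings for the ultrafilter monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner obtained the Vietoris monad on compact Hausdorff spaces as a weak
lifting of a monad on sets. We prove converses to his theorem, in which the
monad on sets is arbitrary. If the profinite monad of a finite algebra is a
weak lifting, then the variety of that algebra has only unary and semilattice
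types in the sense of tame congruence theory. A commutative such monad with a
Taylor term is a weak lifting if and only if it has a semilattice term. The
profinite monad of a pseudovariety of monoids is a weak lifting if and only if
the monoids are $\mathcal J$-trivial. No non-trivial weak lifting receives a
monad morphism from the Radon monad.
\end{abstract}
\maketitle

\section*{Introduction}

A distributive law \cite{Beck} lifts one monad to the algebras of another. In
order to accommodate weak bialgebras and their crossed products, B\"ohm
\cite{Bohm} developed a theory of `weak liftings', in which the lifted functor
is only a retract of the given one; see also \cite{Street}.

This theory has since become a tool for combining monads which admit no
distributive law. The development began with Garner's theorem \cite{Garner}.
Compact Hausdorff spaces are the algebras of the ultrafilter monad, and the
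Vietoris monad of closed subsets is a weak lifting of the power set monad. Goy
and Petri\c san \cite{GoyPet} then combined probability with non-determinism
by the same method.

It is natural to ask how far the method reaches. Do the other basic monads of
topological algebra, such as Radon measures or free profinite groups, lattices
and monoids, also come from monads on sets? The limitative results that we
know of concern strict laws \cite{ZM}, or laws in which one monad is the power
set monad or a lifting of it \cite{Aristote}, \cite{GHNSW}. They do not exclude
that some other monad on sets does the job.
\bigskip

We treat this question with no restriction on the monad on sets. The outcome
is that the presence of semilattices in Garner's example is no accident.

In Section \ref{sec:ext} the unknown monad is eliminated. A monad is a weak
lifting precisely when its action on continuous maps extends suitably to
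discontinuous ones. This reformulation is close in spirit to the distributing
retractions of \cite{GL}. Related sections, not required to be natural, occur
in the coalgebraic J\'onsson-Tarski theorem \cite{KR}.

In Section \ref{sec:sym} we build an analogue of Haar measure from any
idempotent cyclic operation of prime arity. Evaluating it on paradoxical
decompositions, we obtain totally symmetric operations of all arities. Such
operations characterize constraint satisfaction problems of width one
\cite{DP}, and they were related to the Banach-Tarski paradox in that setting
by Tardif \cite{Tardif}.

Section \ref{sec:types} contains the main obstruction, Theorem
\ref{thm:types}. By the theory of Hobby and McKenzie \cite{HM}, a finite
algebra behaves locally in one of five ways: like a unary algebra, a vector
space, a Boolean algebra, a lattice or a semilattice. We prove that only the
first and the last can occur if its profinite monad is a weak lifting.

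We do not have a necessary and sufficient condition for all finite algebras.
In Section \ref{sec:constr}, however, we construct enough weak distributive
laws to settle two large classes completely: commutative monads of finite
algebras with a Taylor term, and pseudovarieties of monoids. Section
\ref{sec:appli} applies the results to Radon measures, to congruence modular
varieties and to two-element algebras.

{\bf Notations.}
By $\cK$ we mean either the category $\KH$ of compact Hausdorff spaces or its
full subcategory $\St$ of Stone spaces. The forgetful functor $U:\cK\to\Set$ is
often suppressed. Its left adjoint $\beta$ has unit $u_Z:Z\to\beta Z$ and
counit $\xi_X:\beta X\to X$, and it induces the ultrafilter monad. A
\emph{function} between spaces need not be continuous. Finite sets are
discrete, and $n=\{0,\dots,n-1\}$.

For a monad $(R,\mu,\eta)$ on $\cK$, we regard elements of $RX$ as terms with
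variables in $X$. The substitution of a continuous map $k:Y\to RX$ in
$\tau\in RY$ is $\tau\star k:=\mu(Rk(\tau))$. We use the axiom of choice.

\section{Weak liftings and discontinuous maps}\label{sec:ext}

\begin{definition}\label{def:lift}
A monad $R$ on $\cK$ is \emph{weakly lifted as a functor} if there are a
functor $S:\Set\to\Set$ and natural transformations $\iota:UR\to SU$ and
$\pi:SU\to UR$ with $\pi\iota=1$. It is \emph{weakly lifted as a monad} if,
moreover, $S$ can be chosen to carry a monad structure $(m,\nu)$ such that
$$
\iota\circ\eta=\nu,\quad \pi\circ\nu=\eta,\quad
\iota\circ\mu=m\circ S\iota\circ\iota R,\quad
\pi\circ m=\mu\circ\pi R\circ S\pi .
$$
\end{definition}

For $\cK=\KH$ the first notion is \cite[Definition 4.1]{Bohm}. The second says
that $\mu$ and $\eta$ are both weak $\iota$-liftings and weak $\pi$-liftings.
By \cite[Section 3.2]{Garner}, such data correspond to \emph{weak distributive
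laws}. These are natural transformations $\lambda:\beta S\to S\beta$ satisfying
Beck's axioms except the one for $u$.

\begin{definition}
An \emph{extension} of $R$ assigns an element $t[f]\in RY$ to each $t\in RX$
and each function $f:X\to Y$, for $X,Y$ in $\cK$, so that
\begin{equation}\label{eq:ext}
t[g]=Rg(t),\qquad (Rg(t))[f]=t[fg],\qquad Rg(t[f])=t[gf]
\end{equation}
whenever $g$ is continuous. It is \emph{multiplicative} if
\begin{equation}\label{eq:mult}
(\tau\star k)[f]=\mu\big(\tau[\,y\mapsto k(y)[f]\,]\big).
\end{equation}
\end{definition}

By \eqref{eq:ext}, it is enough to require \eqref{eq:mult} for $k=1_{RX}$.
Taking for $g$ a point $1\to X$, we also see that $\eta(x)[f]=\eta(f(x))$.

\begin{proposition}\label{prop:ext}
Consider a monad $R$ on $\cK$.
\begin{itemize}
\item[(1)] $R$ is weakly lifted as a functor if and only if it has an
extension.
\item[(2)] The following assertions are equivalent.
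\begin{itemize}
\item[(i)] $R$ is weakly lifted as a monad;
\item[(ii)] $R$ has a multiplicative extension;
\item[(iii)] $R$ is the restriction to $\cK$ of the monad on $\KH$ induced by a
weak distributive law $\beta S\to S\beta$, for some monad $S$ on $\Set$.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
\underline{(1)} Given $S,\iota,\pi$, put $t[f]:=\pi(Sf(\iota(t)))$. Then
\eqref{eq:ext} holds by naturality. Conversely, given an extension, put
$S:=UR\beta$, $\iota(t):=t[u]$ and $\pi:=R\xi$. By \eqref{eq:ext}, $\iota$ is
natural and $\pi\iota(t)=t[\xi u]=t$.

\underline{(2)} \underline{(i)$\Rightarrow$(ii)} The extension in part (1) is
multiplicative, as
$$
\pi\circ Sf\circ\iota\circ\mu
=\pi\circ m\circ SSf\circ S\iota\circ\iota R
=\mu\circ\pi R\circ S(\pi\circ Sf\circ\iota)\circ\iota R .
$$

\underline{(ii)$\Rightarrow$(iii)} The functor $S=UR\beta$ is a monad, with
$\nu=\eta u$ and $m=\mu\circ R\xi$. The conditions on $\pi$ in Definition
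\ref{def:lift} follow by naturality, and $\iota\eta(x)=\eta(u(x))$. By
\eqref{eq:ext} and \eqref{eq:mult},
$$
m(S\iota(\iota(\tau)))=\mu(\tau[\xi\circ\beta\iota\circ u])=\mu(\tau[\iota])
=\iota(\mu(\tau)).
$$
Put $\lambda_Z:=\iota_{\beta Z}\circ\xi_{R\beta Z}$. Naturality of $\iota$ and
$\xi$, and continuity of $m$, give the three axioms:
\begin{align*}
\lambda\circ\beta\nu&=\iota\circ\eta=\nu\beta,\\
S\xi_{\beta Z}\circ\lambda\beta\circ\beta\lambda
&=\iota\circ\xi\circ\beta(\pi\iota)\circ\beta\xi=\lambda\circ\xi_{\beta SZ},\\
m\beta\circ S\lambda\circ\lambda S
&=m\circ S\iota\circ\iota\circ R\xi\circ\xi
=\iota\circ m\circ\xi=\lambda\circ\beta m .
\end{align*}
For $X$ in $\cK$ we have $S\xi_X\circ\lambda_X=\iota\pi\circ\xi_{R\beta X}$.
Hence the idempotent $S\xi_X\circ\lambda_X\circ u$, whose splitting defines the
induced monad, is $\iota\pi$. The induced ultrafilter algebra structure on its
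image $RX$ is $\xi_{RX}$. The unit and multiplication of a weak lifting are
determined by $\iota$, so they are those of $R$.

\underline{(iii)$\Rightarrow$(i)} Restrict $\iota$ and $\pi$ to $\cK$.
\end{proof}

Most of our monads are of the following kind. Let $\bV$ be a pseudovariety,
i.e. a class of finite algebras closed under finite products, subalgebras and
quotients. For a Stone space $X$, let $R_\bV X$ be the free pro-$\bV$ algebra
on $X$. Thus a continuous map $f$ from $X$ to $B\in\bV$ extends uniquely to a
continuous homomorphism $R_\bV X\to B$, denoted by $t\mapsto t(f)$. We call
$R_\bV$ the \emph{profinite monad} of $\bV$.

If $\bV$ consists of the finite members of the variety generated by a finite
algebra $A$, we write $R_A$. Then $R_A(n)$ is the finite algebra of $n$-ary term
operations of $A$. More generally, $R_AX$ is the closure of the term operations
in $A^{C(X,A)}$. In particular, \emph{an identity holds in $R_AX$ if it holds
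for all continuous assignments $X\to A$}.

\begin{lemma}\label{lem:eval}
The monad $R_\bV$ is weakly lifted as a monad if and only if there are elements
$t\ev f\in B$, for all $t\in R_\bV X$, $B\in\bV$ and functions $f:X\to B$, with
the following properties.
\begin{itemize}
\item[(V1)] $t\ev f=t(f)$ for continuous $f$, and $\eta(x)\ev f=f(x)$ for all
$f$;
\item[(V2)] $h(t\ev f)=t\ev{hf}$ for homomorphisms $h$;
\item[(V3)] $(\tau\star k)\ev f=\tau\ev{y\mapsto k(y)\ev f}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a multiplicative extension, put $t\ev f:=t[f](1_B)$. Properties
(V1)--(V3) then follow from \eqref{eq:ext} and \eqref{eq:mult}.

Conversely, by (V2) there is a unique $t[f]\in R_\bV Y$ such that
$h(t[f])=t\ev{h\eta f}$ for all continuous homomorphisms $h:R_\bV Y\to B$ with
$B\in\bV$. Conditions \eqref{eq:ext} follow from (V1) and from (V3) for
$k=\eta g$. Since $h\mu$ is again a continuous homomorphism, $h$ takes the right
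hand side of \eqref{eq:mult} to $\tau\ev{y\mapsto k(y)\ev{h\eta f}}$. So
\eqref{eq:mult} follows from (V3).
\end{proof}

\section{Cyclic and totally symmetric operations}\label{sec:sym}

An element $c\in R(n)$ is an $n$-ary operation on all $R$-algebras. It is
\emph{idempotent} if $c(x,\dots,x)=x$, and \emph{cyclic} if it is invariant
under cyclic permutations of its arguments. Two operations \emph{commute} if
each is a homomorphism for the other. A \emph{totally symmetric system}
consists of elements $s_n\in R(n)$, for $n\geq1$, such that $s_1=\eta(0)$ and
$Rh(s_n)=s_r$ for every surjection $h:n\to r$. That is, the $s_n$ are
idempotent and their values depend only on the set of arguments.

\begin{lemma}\label{lem:semi}
If $s_2$ commutes with all members of a totally symmetric system, then it is a
semilattice operation $\vee$, and $s_n$ is the $n$-fold join.
\end{lemma}

\begin{proof}
For $n\geq 3$ we have
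\begin{align*}
s_n(x_1,x_2,x_3,\dots)&=s_n(x_1,x_2,x_3,\dots)\vee s_n(x_2,x_1,x_3,\dots)\\
&=s_n(x_1\vee x_2,\,x_2\vee x_1,\,x_3,\dots)=s_{n-1}(x_1\vee x_2,x_3,\dots).
\end{align*}
So $(x_1\vee x_2)\vee x_3$ is symmetric, and both claims follow.
\end{proof}

We call a monad \emph{continuous} if it preserves limits of inverse sequences
of finite sets and surjections. Profinite monads are continuous, and so is the
Radon monad.

\begin{theorem}\label{thm:sym}
Let $\varphi:Q\to R$ be a morphism of monads on $\cK$, with $Q$ continuous. Let
$c\in Q(p)$ be an idempotent cyclic operation of prime arity $p$.
\begin{itemize}
\item[(1)] If $R$ is weakly lifted as a functor, then it has a totally
symmetric system.
\item[(2)] If $R$ is weakly lifted as a monad and $c$ commutes with itself,
then $\varphi(c)$ is the $p$-fold join of a semilattice operation.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{(1)} Let $G$ be the pro-$p$ completion of a free group of rank two.
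Free groups are residually finite $p$-groups, so $G$ contains a free group of
infinite rank. Write $G$ as the limit of the sets $G/G_i$, where $G_0=G$ and
$G_{i+1}$ is an open normal subgroup of index $p$ in $G_i$. Choose $z_i\in G_i$
generating $G_i/G_{i+1}$ and define
$$
k_i:G/G_i\to Q(G/G_{i+1}),\qquad
gG_i\mapsto c(gG_{i+1},\,gz_iG_{i+1},\dots,gz_i^{p-1}G_{i+1}).
$$
This map is well defined because $c$ is cyclic, and it commutes with left
translations. Put $t_0:=\eta(G)\in Q(G/G_0)$ and $t_{i+1}:=t_i\star k_i$. The
$t_i$ are invariant under left translations. They are compatible because $c$ is
idempotent. By continuity of $Q$, they define an invariant element
$t_\infty\in QG$. Put $t:=\varphi(t_\infty)$.

Choose free generators $\gamma_h$ of a subgroup of $G$, one for each surjection
$h:n\to r$ with $n,r\geq1$. Consider the graph with vertices $(x,n)$, for
$x\in G$ and $n\geq1$, and with an edge from $(x,n)$ to $(\gamma_hx,r)$ for each
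$x$ and $h:n\to r$. A non-trivial closed path without backtracking would give a
non-empty reduced word in the $\gamma_h$ fixing a point of $G$. So the graph is
a forest.

We colour each vertex $(x,n)$ by an element $f_n(x)\in n$. Start at one vertex
in each component. Apply $h$ when an edge is traversed forwards, and choose a
preimage under $h$ when it is traversed backwards. The resulting functions
satisfy $h\circ f_n=f_r\circ\gamma_h$.

Take an extension of $R$ and put $s_n:=t[f_n]$. Then $s_1=\eta(0)$, and by
\eqref{eq:ext} and invariance of $t$,
$$
Rh(s_n)=t[hf_n]=t[f_r\gamma_h]=(R\gamma_h(t))[f_r]=s_r .
$$

\underline{(2)} The operation $c$ commutes with each $t_i$, which is a
composite of copies of $c$. By continuity of $Q$, the map
$x\mapsto Q(x,-)(c)$ from $G$ to $Q(G\times p)$ is continuous, and
$$
t_\infty\star\big(x\mapsto Q(x,-)(c)\big)
=c\star\big(j\mapsto Q(-,j)(t_\infty)\big).
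$$
Apply $\varphi$, and then apply $[f_n\times 1_p]$ for a multiplicative
extension. By \eqref{eq:ext} and \eqref{eq:mult}, the result says that $s_n$
commutes with $c':=\varphi(c)$.

Use this for $n=p$ on the matrix of variables $(x_{i+j})$, with indices modulo
$p$. Then $c'$ takes the same value on all rows, and $s_p$ takes the same value
on all columns. Both are idempotent, so $c'=s_p$. Hence
$s_2(x,y)=c'(x,y,\dots,y)$ commutes with all $s_n$, and Lemma \ref{lem:semi}
applies.
\end{proof}

A \emph{Taylor term} is an idempotent term $c$ which satisfies, for each
position $i$, an identity $c(\dots,x,\dots)=c(\dots,y,\dots)$ in the variables
$x,y$, with the displayed letters in position $i$. Barto and Kozik \cite{BK}
proved that a finite algebra $A$ with a Taylor term has an idempotent cyclic
term of every prime arity $p>|A|$.

\begin{corollary}\label{cor:taylor}
Let $A$ be a finite algebra with a Taylor term. If $R_A$ is weakly lifted as a
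functor, then it has a totally symmetric system. The converse holds if $R_A$
takes pullbacks of Stone spaces to weak pullbacks of sets.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:sym}(1). For the converse, note that
$R=R_A$ preserves surjections, as ordinary terms are dense. Fix $t\in RX$ and a
function $f:X\to n$. By a \emph{cover} of $t$ we mean a continuous map
$g:X'\to X$ together with $t'\in RX'$ such that $Rg(t')=t$. For a cover, let
$\Gamma\subseteq X'\times n$ be the closure of the graph of $fg$, with
projections $p_1,p_2$. Consider the non-empty set
$$
\{Rp_2(w)\ :\ w\in R\Gamma,\ Rp_1(w)=t'\}\subseteq R(n).
$$
It can only shrink if we pass to a cover of $t'$. Any two covers have a common
refinement, by the hypothesis on pullbacks. As $R(n)$ is finite, there is a
least such set $L(t,f)$.

If $f$ is continuous then $L(t,f)=\{Rf(t)\}$. For continuous $g$, the covers of
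$t$ are cofinal among those of $Rg(t)$, so $L(Rg(t),f)=L(t,fg)$. For $h:n\to r$,
the map $1\times h$ takes the set $\Gamma$ of $f$ onto that of $hf$, so
$Rh(L(t,f))=L(t,hf)$.

Define $t[f]$ by applying the totally symmetric system to the subset $L(t,f)$ of
the algebra $R(n)$. Since $Rh$ is a homomorphism, \eqref{eq:ext} holds for
finite targets. Pass to the limit over the finite quotients of an arbitrary
target.
\end{proof}

\section{The local types of a weak lifting}\label{sec:types}

Tame congruence theory assigns one of the types {\bf 1} (unary), {\bf 2}
(affine), {\bf 3} (Boolean), {\bf 4} (lattice), {\bf 5} (semilattice) to each
covering pair of congruences of a finite algebra. The types of a variety are
those occurring in its finite members.

We need only the following fact, see \cite[Chapters 2, 4, 5]{HM}. If a variety
has type {\bf 2}, {\bf 3} or {\bf 4}, then it contains a finite algebra $B$ with
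a unary polynomial $e=e\circ e$ and a congruence class $K$, such that the
polynomials of $B$ preserving $N:=e(B)\cap K$ restrict precisely to
\begin{itemize}
\item[{\bf 2}:] the affine operations of a non-zero vector space structure on
$N$;
\item[{\bf 3}:] all operations on $N=\{0,1\}$;
\item[{\bf 4}:] the monotone operations on $N=\{0,1\}$.
\end{itemize}

\begin{theorem}\label{thm:types}
Let $A$ be a finite algebra such that $R_A$ is weakly lifted as a monad. Then
the variety generated by $A$ has no types other than {\bf 1} and {\bf 5}.
\end{theorem}

The proof occupies the rest of this section. We fix a multiplicative extension
of $R=R_A$, with the evaluations $t\ev f=t[f](1_B)$ of Lemma \ref{lem:eval}, and
suppose that $B$, $e$ and $N$ as above exist. The difficulty is that identities
valid on $N$ need not be respected by discontinuous evaluations. We have to find
identities which hold in all of $A$.

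Let $Z$ be a set of variables, one for each element of $B$, so that polynomials
of $B$ become terms. All terms below may involve $Z$, and substitutions leave
$Z$ fixed. In an evaluation in $B$, these variables have their standard values.
When an identity is checked in $A$, their values are arbitrary.

Put $d:=|A|!$, so that the $d$-th power of any self-map of $A$ is idempotent.
Replacing the term $e$ by its $d$-th iterate, we may assume that
$e(e(x))=e(x)$ is an identity. The operations $+$, or $\wedge$ and $\vee$, of
$N$ are represented by terms of the form $e(\dots)$.

\begin{lemma}\label{lem:trace}
Suppose that $t\in R(X\sqcup Z)$ satisfies $e(t)=t$ and takes some constant
assignment $X\to N$ into $N$. For any function $P:X\to r$, the map
$y\mapsto t\ev{y\circ P}$ on $B^r$ is a polynomial which takes $N^r$ into $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, the map is given by the term $t[P\sqcup1_Z]\in R(r\sqcup Z)$.
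It takes a constant tuple in $N^r$ into $K$, hence it takes all of $K^r$ into
$K$. By (V3), its values are fixed by $e$.
\end{proof}

Let $\Omega^+X$ be the free profinite semigroup on a Stone space $X$, and let
$p$ be one of $+,\wedge,\vee$. For a finite word $w=y_1\cdots y_n$ over $X$, put
$$
p_w(x):=p(\dots p(p(x,y_1),y_2)\dots,y_n)\in R(\{x\}\sqcup X\sqcup Z).
$$
A continuous assignment $f$ of $X\sqcup Z$ in $A$ gives a continuous map
$y\mapsto p(-,f(y))$ from $X$ to the finite semigroup of self-maps of $A$.
Therefore $w\mapsto p_w$ extends continuously to $\Omega^+X$. Lemma
\ref{lem:trace} applies to all $p_w$. We compose terms by substitution in the
variable $x$. By (V3), such composites may be evaluated step by step, also for
discontinuous assignments.

\begin{lemma}\label{lem:affine}
Type {\bf 2} does not occur.
\end{lemma}

\begin{proof}
Let $X=\{y_i:i\in\mathbb Z\}\cup\{y_\infty\}$ be the one-point compactification
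of $\mathbb Z$, with the shift $\sigma(y_i)=y_{i+1}$. Take $p=+$, and let $t$ be
the limit of $p_w$ for the words $w=y_{-n}\cdots y_n$, where $n=k!$ and
$k\to\infty$. A continuous assignment is constant outside a finite set. So the
limit exists, and
$$
(R\sigma(t))(p(x,y_\infty))=p(t(x),y_\infty).
$$
Consequently, for every function $g:X\to N$ with $g(y_\infty)=0$,
\begin{equation}\label{eq:shift}
t\ev{0,g\sigma}=t\ev{0,g},
\end{equation}
where the first entry is the value of $x$.

For $a,b\in N$, let $g_{a,b}$ take the value $a$ at $y_0$, the value $b$ at
$y_i$ for $0<i<\infty$, and $0$ elsewhere. By Lemma \ref{lem:trace},
$\Phi(a,b):=t\ev{0,g_{a,b}}$ is an affine operation on $N$. As $g_{a,0}$ is
continuous, $\Phi(a,0)=a$. Hence $\Phi(a,b)=a+\Phi(0,b)$. But
$g_{0,b}\sigma=g_{b,b}$, so \eqref{eq:shift} gives $b=0$ for all $b\in N$. This
is a contradiction.
\end{proof}

From now on the type is {\bf 3} or {\bf 4}. We say that an idempotent
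$w\in\Omega^+X$ \emph{absorbs} $y\in X$ if $(wyw)^\omega=w$, where $(-)^\omega$
is the idempotent power. This is a closed condition on $(w,y)$, and it implies
the identity
\begin{equation}\label{eq:absorb}
(p_w\circ p_y\circ p_w)^d=p_w .
\end{equation}
For non-empty $X$, choose an idempotent $w_X$ in the minimal ideal of
$\Omega^+X$. It absorbs every point of $X$, since $w_X(\Omega^+X)w_X$ is a
group. This way of writing profinite identities is familiar from semigroup
theory \cite{AV}.

Choose a term $q(x,x')$ which induces on $N$ the operation $\neg x\wedge x'$ in
type {\bf 3}, and $x'$ in type {\bf 4}. For an idempotent $w\in\Omega^+X$, put
$$
M_w:=q(\wedge_w(0),\wedge_w(1))\in R(X\sqcup Z),
$$
where $0$ and $1$ stand for the corresponding variables in $Z$. The next lemma
says that $M_w$ is forced to behave as an infinite meet.

\begin{lemma}\label{lem:meet}
For any function $g:X\to N$, the value $M_w\ev g$ belongs to $N$. It is $1$ if
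$g$ is constantly $1$. It is $0$ if $g$ vanishes at a point absorbed by $w$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trace}, $W(x):=\wedge_w\ev{x,g}$ is a self-map of $N$. By
(V3), $M_w\ev g=q(W(0),W(1))$. If $g$ is constantly $1$, then $W$ is the
identity by (V1).

If $g(y)=0$ and $w$ absorbs $y$, then $W$ is constant by \eqref{eq:absorb}. This
finishes the proof in type {\bf 3}. In type {\bf 4}, Lemma \ref{lem:trace} shows
that $W(0)$ cannot decrease when the value on $g^{-1}(0)$ is raised to $1$.
Hence $W(0)=0$, and so $W(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
In view of Lemma \ref{lem:affine}, it remains to exclude types {\bf 3} and
{\bf 4}. Let $\psi(y):=M_{y^\omega}$ be the term belonging to a one-letter
alphabet. It induces the identity on $N$. If $w\in\Omega^+X$ is idempotent and an
assignment in $A$ has the constant value $\alpha$ on $X$, then $M_w$ takes the
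value $\psi(\alpha)$.

Let $X$ be the Cantor space. We use two copies $\{a_y\}$ and $\{b_y\}$ of $X$ as
variables, and write $M^a_w$ and $M^b_w$ for the corresponding copies of $M_w$.
Put
$$
t:=M_{w_X}\star\big(y\mapsto\psi(a_y)\vee\psi(b_y)\big).
$$
Put $r:=|A|^2$, and let $Y$ be the set of tuples $(v,w_1,\dots,w_r)$ in which
\begin{itemize}
\item $v$ is an idempotent profinite word in $r$ letters, absorbing all of them;
\item the $w_i\in\Omega^+X$ are idempotents, and each point of $X$ is absorbed
by at least one of them.
\end{itemize}
These conditions are closed, so $Y$ is a Stone space. Define a continuous family
of terms by
$$
k(v,w_1,\dots,w_r):=M_v\big(M^a_{w_1}\vee M^b_{w_1},\,\dots,\,
M^a_{w_r}\vee M^b_{w_r}\big).
$$

We claim that \emph{for every continuous assignment $f$ in $A$ there is
$z\in Y$ with $k(z)(f)=t(f)$}. Indeed, partition $X$ into exactly $r$ non-empty
clopen sets $X_i$, on each of which the pair $(f(a_y),f(b_y))$ is constant. Take
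$w_i:=w_{X_i}$, and let $v$ be the image of $w_X$ under the quotient map of the
partition. For $y\in X_i$, the terms $M^a_{w_i}\vee M^b_{w_i}$ and
$\psi(a_y)\vee\psi(b_y)$ have the same value at $f$. This proves the claim.

Put $V(x):=\vee_{w_Y}(x)\star k$ and $T(x):=x\vee t$, where the substitution
leaves $x$ fixed. By the claim and \eqref{eq:absorb}, the identity
\begin{equation}\label{eq:key}
(V\circ T\circ V)^d=V
\end{equation}
holds for all continuous assignments in $A$. Hence it is an equality of terms,
and it holds also for discontinuous assignments in $B$.

Choose a dense set $D\subseteq X$ with dense complement. Let $f$ assign $(1,0)$
to $(a_y,b_y)$ for $y\in D$, and $(0,1)$ for $y\notin D$. By (V3) and Lemma
\ref{lem:meet}, $t\ev f=1$.

Now take any $z=(v,w_1,\dots,w_r)\in Y$. The sets of points absorbed by the
$w_i$ form a finite closed cover of $X$. One of them has non-empty interior, so
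it meets both $D$ and its complement. For that index $i$, Lemma \ref{lem:meet}
gives $M^a_{w_i}\ev f=M^b_{w_i}\ev f=0$. Applying the lemma again to $M_v$, we
get $k(z)\ev f=0$.

Thus the function $z\mapsto k(z)\ev f$ is constantly $0$. By (V3) and (V1), $V$
induces the identity on $N$ under the assignment $f$. On the other hand, $T$
induces the constant map $1$. Evaluating \eqref{eq:key} at $x=0$ yields $1=0$,
a contradiction.
\end{proof}

\section{Constructions of weak distributive laws}\label{sec:constr}

In both constructions of this section, the value of a term at a discontinuous
function is its value at a suitable continuous approximation. The first one
uses approximations like those of the Henstock-Kurzweil integral.

\begin{proposition}\label{prop:semi}
If a finite algebra $A$ has a semilattice term $\vee$ which commutes with all
its operations, then $R_A$ is weakly lifted as a monad.
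\end{proposition}

\begin{proof}
We verify the conditions of Lemma \ref{lem:eval}. Let $B$ be a finite algebra in
the variety of $A$, ordered by $\vee$. Let $t\in R_AX$. We may take $X$
non-empty, since otherwise every function on $X$ is continuous. The map
$t:C(X,B)\to B$ preserves binary joins. For $b\in B$, let
$O(t,b)\subseteq X\times B$ be the union of the graphs of all continuous $g$ with
$t(g)\leq b$. It is open, and its fibres over $X$ are closed downwards and under
binary joins. Compactness of $X$ gives two facts.
\begin{itemize}
\item[(a)] A continuous $g$ has its graph in $O(t,b)$ if and only if
$t(g)\leq b$. Indeed, if its graph lies there, then $g$ is below a finite join
of maps $g_i$ with $t(g_i)\leq b$.
\item[(b)] Any open neighbourhood of the graph of a function $f$ contains the
graph of a continuous $g$, which agrees with $f$ on any prescribed finite set.
\end{itemize}

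Given $f$, apply (b) to the intersection of those $O(t,b)$ which contain the
graph of $f$. For each of the other $b$, prescribe a point where the graph of
$f$ leaves $O(t,b)$. Put $t\ev f:=t(g)$. By (a),
\begin{equation}\label{eq:graph}
t\ev f\leq b\quad\Longleftrightarrow\quad
\textrm{the graph of $f$ lies in }O(t,b).
\end{equation}
So the choice of $g$ is immaterial. We may shrink the neighbourhood and
prescribe more points. This gives (V1). It gives (V2) as well, since $g$ can be
chosen so that $hg$ is an admissible approximation of $hf$.

For (V3), take $\tau\in R_AY$ and a continuous $k:Y\to R_AX$, and put
$F(y):=k(y)\ev f$. If $Y$ is empty, both sides are the constant $\tau$.
Otherwise we compare both sides with any $b\in B$, using \eqref{eq:graph}. If
$O(\tau,b)$ is empty, neither side is below $b$. If not, let $c(y)$ be the
greatest element of its fibre over $y$. By (a), for continuous $g$,
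\begin{equation}\label{eq:c}
(\tau\star k)(g)\leq b\quad\Longleftrightarrow\quad
k(y)(g)\leq c(y)\ \textrm{ for all }y .
\end{equation}
If the graph of $f$ lies in $O(\tau\star k,b)$, then by \eqref{eq:c} it lies in
each $O(k(y),c(y))$. Hence $F\leq c$, that is, $\tau\ev F\leq b$.

Conversely, assume $F\leq c$ and fix $x\in X$. For each $y$ there is a continuous
$g$ with $g(x)=f(x)$ and $k(y)(g)\leq c(y)$. This inequality persists near $y$.
By compactness of $Y$, some neighbourhood of $(x,f(x))$ lies in all the sets
$O(k(y),c(y))$. This holds for every $x$. By (b), (a) and \eqref{eq:c}, each
point of the graph of $f$ then lies on the graph of a continuous $g$ with
$(\tau\star k)(g)\leq b$. Thus $(\tau\star k)\ev f\leq b$.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $A$ be a finite algebra with a Taylor term, any two of whose term operations
commute. The following assertions are equivalent.
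\begin{itemize}
\item[(i)] $R_A$ is weakly lifted as a monad;
\item[(ii)] $R_A$ is weakly lifted as a functor;
\item[(iii)] $A$ has a semilattice term.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial. (ii)$\Rightarrow$(iii) follows by Corollary
\ref{cor:taylor} and Lemma \ref{lem:semi}. (iii)$\Rightarrow$(i) is Proposition
\ref{prop:semi}.
\end{proof}

A finite monoid is \emph{$\mathcal J$-trivial} if distinct elements generate
distinct two-sided ideals. Equivalently \cite{Almeida}, it satisfies
\begin{equation}\label{eq:J}
(ab)^\omega a=(ab)^\omega=b(ab)^\omega .
\end{equation}
Simon's theorem \cite{Simon} provides, for such a monoid $B$, a number $\ell$
such that the product of a word over the alphabet $B$ depends only on its set of
scattered subwords of length at most $\ell$.

\begin{theorem}\label{thm:monoid}
For a pseudovariety $\bV$ of monoids, the following assertions are equivalent.
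\begin{itemize}
\item[(i)] $R_\bV$ is weakly lifted as a monad;
\item[(ii)] Every member of $\bV$ is $\mathcal J$-trivial.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{(i)$\Rightarrow$(ii)} This is an Eilenberg swindle. Let
$X=\{x_0,x_1,\dots,x_\infty\}$ be a convergent sequence, with shift $\sigma$, and
put $t:=\lim_n x_0x_1\cdots x_{n!-1}$. Define a continuous map $k$ by
$k(x_i):=x_{2i}x_{2i+1}$ and $k(x_\infty):=x_\infty^2$. Evaluating at eventually
constant sequences, we find
$$
x_0\cdot R_\bV\sigma(t)=t\cdot x_\infty\qquad\textrm{and}\qquad t\star k=t .
$$
For a sequence $(a_i)$ in $B\in\bV$, put $\Pi(a_0,a_1,\dots):=t\ev f$, where
$f(x_i)=a_i$ and $f(x_\infty)=1$. By (V3),
$$
\Pi(a_0,a_1,\dots)=a_0\,\Pi(a_1,a_2,\dots)=\Pi(a_0a_1,a_2a_3,\dots).
$$
The element $\Pi(c,c,\dots)$ is a power of $c$ by (V2), and it is fixed by
multiplication with $c$. So it is $c^\omega$. Hence
$$
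(ab)^\omega=\Pi(a,b,a,b,\dots)=a\,\Pi(b,a,b,a,\dots)=a(ba)^\omega=(ab)^\omega a .
$$
The other half of \eqref{eq:J} follows symmetrically.

\underline{(ii)$\Rightarrow$(i)} Let $\Omega$ be the profinite monad of all
finite monoids. Fix $\ell\geq1$. The closed subsets of the space $X^{\leq\ell}$
of words of length at most $\ell$ form a profinite monoid under concatenation,
if longer words are discarded. Let $\mathrm{sub}$ be the continuous homomorphism
from $\Omega X$ to this monoid which takes $x$ to $\{\varepsilon,x\}$, where
$\varepsilon$ is the empty word. On a finite word it gives the set of scattered
subwords of length at most $\ell$. The set $\mathrm{sub}(w)$ is always closed
under taking subwords, and
\begin{equation}\label{eq:sub}
\mathrm{sub}(\tau\star k)=\bigcup_{y_1\cdots y_j\in\mathrm{sub}(\tau)}
\mathrm{sub}(k(y_1))\cdots\mathrm{sub}(k(y_j)).
\end{equation}
Indeed, this holds for finite words $\tau$, and both sides are continuous in
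$\tau$.

Let $f:X\to\Sigma$ be a function to a finite alphabet, acting on words letter by
letter. We claim that for finitely many given $w\in\Omega X$ there is a single
continuous map $g:X\to\Sigma\cup\{\varepsilon\}$ such that
\begin{equation}\label{eq:approx}
\mathrm{sub}(w\star g)=f(\mathrm{sub}(w)).
\end{equation}
Choose a finite set $F\subseteq X$ such that $\mathrm{sub}(w)\cap F^{\leq\ell}$
has the same image under $f$ as $\mathrm{sub}(w)$. As $\mathrm{sub}(w)$ is
closed, the points $x\in F$ have disjoint clopen neighbourhoods $O_x$ such that
$O_{x_1}\times\dots\times O_{x_j}$ meets $\mathrm{sub}(w)$ only if
$x_1\cdots x_j\in\mathrm{sub}(w)$. Both choices can be made for all the given $w$
at once. Let $g$ be $f(x)$ on $O_x$ and $\varepsilon$ elsewhere. Then
\eqref{eq:approx} follows from \eqref{eq:sub}. By density of finite words, there
is also a finite word $\overline w$ over $\Sigma$ with
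$\mathrm{sub}(\overline w)=f(\mathrm{sub}(w))$.

For $\Sigma=B\in\bV$, take $\ell$ as in Simon's theorem and define $w\ev f$ to be
the product of $\overline w$ in $B$. It does not depend on the choice of
$\overline w$, and it is unchanged if $\ell$ is increased. It is equal to the
value of $w$ at the continuous map $g$, with $\varepsilon$ read as $1$. Since one
$g$ serves for two given elements of $\Omega X$, the value $w\ev f$ depends only
on the image of $w$ in $R_\bV X$. Properties (V1) and (V2) are immediate.

For (V3), take first $\tau\in\Omega Y$ and a continuous $k:Y\to\Omega X$. Choose
the words $\overline{k(y)}$ from a finite set $\Sigma'$. Apply the claim to
$\tau$ and the function $y\mapsto\overline{k(y)}$, obtaining a finite word
$\overline\tau$ over $\Sigma'$. By \eqref{eq:sub}, concatenating its letters
gives a word over $B$ with the subwords $f(\mathrm{sub}(\tau\star k))$. Its
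product is therefore $(\tau\star k)\ev f$. If instead each letter of
$\overline\tau$ is multiplied out first, the same product is seen to be
$\tau\ev{y\mapsto k(y)\ev f}$.

Finally, (V3) for $R_\bV$ reduces to the cases $k=\eta g$ and $k=1_{R_\bV X}$.
These follow from what was just proved, because $\Omega Y\to R_\bV Y$ and
$\Omega\Omega X\to R_\bV R_\bV X$ are surjective.
\end{proof}

\section{Applications}\label{sec:appli}

Let $P$ be the monad of Radon probability measures on $\KH$. The first corollary
excludes not only $P$, but every monad which combines it with further structure.

\begin{corollary}
The Radon monad is not weakly lifted as a functor. If a monad $R$ on $\KH$ is
weakly lifted as a monad and there is a monad morphism $\varphi:P\to R$, then
every $R$-algebra has at most one point.
\end{corollary}

\begin{proof}
The operation $c=\frac12\delta_0+\frac12\delta_1$ is idempotent and cyclic, and
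it commutes with itself. In a totally symmetric system for $P$, both $s_2$ and
$s_3$ would be uniform. No surjection $3\to2$ takes one to the other. So the
first claim follows by Theorem \ref{thm:sym}(1).

By Theorem \ref{thm:sym}(2), $\varphi(c)$ is a semilattice operation. From
$x\vee(x\vee y)=x\vee y$ we get
$\varphi((1-2^{-n})\delta_0+2^{-n}\delta_1)=\varphi(c)$ for all $n\geq1$. In the
limit, $\eta(0)=\varphi(c)$. Symmetrically, $\eta(1)=\varphi(c)$. Thus
$R$-algebras satisfy the identity $x=y$.
\end{proof}

\begin{corollary}\label{cor:modular}
If a finite algebra $A$ with at least two elements generates a congruence
modular variety, then $R_A$ is not weakly lifted as a monad. This applies to all
non-trivial finite groups, rings, modules, quasigroups and lattices, with
arbitrary additional operations.
\end{corollary}

\begin{proof}
Such a variety has neither type {\bf 1} nor type {\bf 5}, by
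\cite[Theorem 8.5]{HM}. It has some type, since $A$ is non-trivial. Apply Theorem
\ref{thm:types}.
\end{proof}

Among two-element algebras, Garner's example is essentially the only one.

\begin{corollary}
For a two-element algebra $A$, the monad $R_A$ is weakly lifted as a monad if and
only if $A$ is essentially unary, or term equivalent to a semilattice, possibly
with constants.
\end{corollary}

\begin{proof}
These are the two-element algebras of types {\bf 1} and {\bf 5}, so necessity
follows by Theorem \ref{thm:types}. Sufficiency in the semilattice case is
Proposition \ref{prop:semi}. In the unary case, every element of $R_AX$ is a
constant or a unary term applied to one point $x$. Replacing $x$ by $f(x)$
defines a multiplicative extension.
\end{proof}

\begin{example}
The two notions in Definition \ref{def:lift} differ. For the two-element lattice
$A$, the space $R_AX$ consists of the monotone maps $t$ from clopen sets to
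$\{0,1\}$ with $t(\emptyset)=0$ and $t(X)=1$. Call a closed set \emph{large} for
$t$ if $t$ is $1$ on all its clopen neighbourhoods. Let $t[f]$ be $1$ on a clopen
set $W$ precisely when $f^{-1}(W)$ contains a large closed set.

For continuous $g$, images of large sets for $t$ are large for $R_Ag(t)$. By
compactness, preimages of large sets for $R_Ag(t)$ are large for $t$. Hence
\eqref{eq:ext} holds, and $R_A$ is weakly lifted as a functor. By Corollary
\ref{cor:modular}, it is not weakly lifted as a monad.

The submonad generated by the majority operation is the superextension monad on
Stone spaces. Its only binary terms are the projections. By Corollary
\ref{cor:taylor}, it is not even weakly lifted as a functor.
\end{example}

\end{document}
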